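# Classification of subsystems without the split property, and countability of superselection sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carpi and Conti proved that every Haag-dual subsystem of a split field net with trivial superselection structure has the form $\mathcal F_1^K\otimes1$, with $K$ compact. We remove the split property, and we give a necessary and sufficient condition for a subsystem of an arbitrary canonical field net to have this form. The condition holds for all subsystems when the observables have no positive-energy representations of infinite statistics. No bound on the number of sectors is needed: we prove that a local net in four dimensions, on a separable Hilbert space, has at most countably many covariant sectors of finite statistics.

## 1. Setting and results

A **net** is a graded-local net $\mathcal F$ of von Neumann algebras over the double cones of four-dimensional Minkowski space, acting on a separable Hilbert space $H$ and satisfying axioms (i)–(ix) of [CC05]. These are:

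- isotony, and normal commutation relations for a grading operator $\kappa$;
- covariance, $\alpha_L=\operatorname{Ad}U(L)$, under the universal cover $\mathcal P$ of the connected Poincaré group, with the spectrum condition;
- a unique vacuum $\Omega$, cyclic for each $\mathcal F(O)$, whose state we call $\omega$;
- twisted Haag duality $\mathcal F(O')'=\mathcal F^t(O)$, where $\mathcal F^b,\mathcal F^f$ are the even and odd parts and $\mathcal F^t=\mathcal F^b+\kappa\mathcal F^f$;
- TCP covariance and the Bisognano–Wichmann property.

We parametrize the boosts $\Lambda_W(t)$ of a wedge $W$ so that $U(\Lambda_W(t))$ is the modular group of $(\mathcal F(W),\Omega)$. The net is **local** if $\kappa=1$. *The split property is not assumed.*

A **subsystem** is a nontrivial covariant subnet $\mathcal B\subset\mathcal F$ that is Haag-dual, meaning $\mathcal B(O)=\bigcap_{W\supset O}\mathcal B(W)$. An **internal symmetry** is a unitary that fixes $\Omega$ and normalizes every $\mathcal F(O)$. We call $\mathcal B$ **standard** if, up to unitary equivalence,
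$$\mathcal F=\mathcal F_1\hat\otimes\mathcal F_2,\qquad \mathcal B=\mathcal F_1^K\otimes1,$$
for a compact group $K$ of internal symmetries of $\mathcal F_1$. Here $\hat\otimes$ is the graded tensor product, and $\mathcal F_2$ may be trivial.

DHR representations act on separable spaces. *Covariant* means Poincaré covariant. *Positive energy* means translation covariant with the spectrum condition. For a local net $\mathcal A$, we write $\mathcal F_{\mathcal A}$ for the Doplicher–Roberts field net of its covariant sectors of finite statistics.

### Previous results

The best known classification is due to Carpi and Conti, for local nets in [CC01] and for graded-local nets in [CC05, Theorems 3.4 and 3.8]. It says that every subsystem of $\mathcal F$ is standard, provided $\mathcal F$ has the split property and satisfies

> **(A)** Every DHR representation of $\mathcal F$ is a multiple of the vacuum representation.

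Their application to observables $\mathcal A$, based on [CDR], has three hypotheses: the field net is split, there are at most countably many sectors, and all sectors have finite statistics.

Countability was known to follow from the split property of the field net [DL]. That property is not known to follow from the split property of $\mathcal A$; see [DP].

The field net was known to have no further sectors of finite statistics in three cases: for rational theories (Conti, and Müger [Mü]), when infinite statistics is excluded [CDR], and under split assumptions [CC01].

### New results

**Theorem A.** *Let $\mathcal A$ be any local net.*

1. *$\mathcal A$ has at most countably many covariant sectors of finite statistics. These include all positive-energy sectors of finite statistics.*
2. *If $\mathcal F=\mathcal F_{\mathcal A}$, then $\mathcal F_{\mathcal F^b}=\mathcal F$.*

In particular, the gauge group of $\mathcal F_{\mathcal A}$ is always metrizable. This is a converse to the theorem of Doplicher and Piacitelli [DP] that every compact metrizable group occurs.

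We express the absence of infinite statistics for a local net by the condition

> **(FS)** Every nonzero covariant DHR representation satisfying the spectrum condition contains an irreducible subrepresentation of finite statistics.

**Theorem B.** *Let $\mathcal A$ be any local net, and let $\mathcal B$ be a subsystem of $\mathcal F=\mathcal F_{\mathcal A}$, acting on $H$.*

1. *$\mathcal B$ is standard if and only if $\mathcal B^b$ acts on $H$ as a direct sum of irreducible representations of finite statistics.*
2. *This holds whenever $\mathcal A$ or $\mathcal B^b$ satisfies (FS).*

**Corollary C.** *Every subsystem of $\mathcal F$ is standard in each of the following cases.*

1. *$\mathcal F$ is any net satisfying (A), split or not.*
2. *$\mathcal F=\mathcal F_{\mathcal A}$, where $\mathcal A$ is split and has no irreducible positive-energy DHR representation of infinite statistics.*
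3. *$\mathcal F$ is a countable tensor product of local nets satisfying (A) with a common mass gap. An example is any countable family of free scalar fields with masses bounded away from zero.*

Case 1 removes the split property from the main theorems of [CC01, CC05]. Case 2 has hypotheses on the observables only, and no countability assumption. Case 3 contains nets that are not split.

I do not prove that infinite statistics is impossible. Theorem B shows that it is the only possible obstruction to the classification.

## 2. Results used

We use basic DHR theory [DHR] freely. In particular, an irreducible endomorphism has finite statistics if $\varphi(\varepsilon)\ne0$, where $\varphi$ is a left inverse and $\varepsilon$ is the statistics operator. We also use the following facts. Only (F5) involves the split property.

**(F1)** Nets are irreducible and satisfy twisted wedge duality. Wedge algebras of nontrivial nets are type III factors. A subsystem $\mathcal B$ is itself a net on $H_{\mathcal B}=\overline{\mathcal B\Omega}$ [CC05, §2].

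By Takesaki's theorem, compression to $H_{\mathcal B}$ defines faithful normal conditional expectations $E:\mathcal F(W)\to\mathcal B(W)$. They preserve $\omega$, commute with $\alpha_L$, and map $\mathcal F(O)$ onto $\mathcal B(O)$.

Local nets have Property B: a nonzero local projection is the range of an isometry localized in any strictly larger double cone [Bo67]. Consequently a local subsystem acts on $H$ as a DHR representation [CC01, Lemma 3.1, whose proof needs only Property B].

**(F2)** [DHR; DR; BDLR] The field net $\mathcal F_{\mathcal A}$ has a compact gauge group $G\ni\kappa$, consisting of the internal symmetries that fix $\mathcal A$ pointwise, and $\mathcal F_{\mathcal A}^G=\mathcal A$. Each covariant sector $\sigma$ of finite statistics has positive energy and occurs in its Hilbert space with multiplicity $d(\sigma)$.

If $\sigma$ is localized in $O$, it is implemented by a *multiplet* $\psi_1,\dots,\psi_{d(\sigma)}\in\mathcal F_{\mathcal A}(O)$:
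$$\psi_i^*\psi_j=\delta_{ij},\qquad \sum_i\psi_i\psi_i^*=1,\qquad \psi_i a=\sigma(a)\psi_i .$$
Inequivalent sectors give inequivalent irreducible representations of $G$. The elements $\psi_i^*a$, with $a\in\mathcal A(O)$, span a σ-weakly dense subspace of $\mathcal F_{\mathcal A}(O)$. Every internal symmetry of $\mathcal A$ extends to one of $\mathcal F_{\mathcal A}$. Apart from separability, $\mathcal F_{\mathcal A}$ satisfies all our axioms; for the modular ones see [Ku; GL95].

Conversely, let $K\ni\kappa$ be a compact group of internal symmetries of a net $\mathcal E$. Then $\mathcal E^K$ acts on the Hilbert space of $\mathcal E$ as $\bigoplus d(\sigma)\sigma$, over some set of covariant sectors of finite statistics, and $\mathcal E$ embeds in $\mathcal F_{\mathcal E^K}$ over $\mathcal E^K$.

**(F3)** [CDR, §2 and Theorem 3.5; CC05, §3] Let $\mathcal B$ be a subsystem of a local net $\mathcal C$. Each DHR endomorphism $\sigma$ of $\mathcal B$ extends to an endomorphism $\hat\sigma$ of $\mathcal C$ with the same charge transporters. The inclusion extends to a subsystem $\mathcal F_{\mathcal B}\subset\mathcal F_{\mathcal C}$, in which a multiplet for $\sigma$ implements $\hat\sigma$.

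The theorem in [CDR] treats all sectors of finite statistics. It restricts to the covariant ones because a covariance cocycle for $\sigma$ is also one for $\hat\sigma$.

**(F4)** [Bo66] In a positive-energy representation $\pi$, the translations can be implemented inside $\pi(\mathcal A)''$, with the spectrum condition. Hence subrepresentations have positive energy.

**(F5)** [KLM, appendix; see CC01, §3] Every DHR representation of a split local net is a direct integral of irreducible DHR representations.

**(F6)** [Po] Suppose $N_0\subset N$ has a conditional expectation of finite index. For every $y\in N$, the norm-closed convex hull of $\{uyu^*:u\in N_0\text{ unitary}\}$ meets $N_0'\cap N$.

## 3. Proof of Theorem A

### Countability

The first lemma is the classical Kazhdan–Furstenberg argument for relative property (T); compare [BHV, §1.4]. Combining property (T) with separability to obtain countability is an idea of Connes [Co].

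Fix nontrivial boosts $L_1,L_2,L_3$ along the three spatial axes.

**Lemma 1.** *There is $\gamma>0$ such that, in every continuous unitary representation $U$ of $\mathcal P$,*
$$\sum_{k=1}^3\|U(L_k)\xi-\xi\|^2\ge\gamma\|\xi\|^2$$
*for all $\xi$ orthogonal to the translation-invariant vectors.*

*Proof.* Otherwise there are such unit vectors $\xi_n$, in representations $U_n$, for which the left side tends to zero. Their energy-momentum distributions $\mu_n$ are probability measures on $\mathbb R^4\setminus\{0\}$, and
$$\|L_k\mu_n-\mu_n\|\le2\|U_n(L_k)\xi_n-\xi_n\|\to0 .$$
Push them forward to the compact space $\mathbb{RP}^3$. A weak limit point is a probability measure invariant under all three boosts.

Under iteration of $L_k$, every point of $\mathbb{RP}^3$ converges to a fixed point. So the measure is carried by the fixed points of $L_k$. These are the lines through $e_0\pm e_k$ and the lines in $\{p^0=p^k=0\}$. The three fixed sets have empty intersection, a contradiction. ∎

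Work in $\mathcal F_{\mathcal A}$, whose Hilbert space is not yet known to be separable. Fix a double cone $O$, and a double cone $\tilde O$ containing $O$ and all $L_kO$. For each covariant sector $\sigma$ of finite statistics, choose a multiplet $\psi^\sigma_i$ in $O$ and put
$$Y_k^\sigma=\sum_i\alpha_{L_k}(\psi_i^\sigma)\psi_i^{\sigma*}.$$
These unitaries are gauge invariant, so they lie in $\mathcal A(\tilde O)$. They satisfy $\alpha_{L_k}(\psi_i^\sigma)=Y_k^\sigma\psi_i^\sigma$.

Let $\rho\not\simeq\sigma$. By Schur orthogonality, the vectors $\xi_{ij}=\psi_i^{\rho*}\psi_j^\sigma\Omega$ are orthogonal to $\Omega$. Moreover,
$$\sum_{i,j}\|\xi_{ij}\|^2=d(\sigma),\qquad U(L_k)\xi_{ij}=\psi_i^{\rho*}\,Y_k^{\rho*}Y_k^\sigma\,\psi_j^\sigma\Omega .$$
Apply Lemma 1 to each $\xi_{ij}$ and sum. This gives
$$\sum_{k,j}\|(Y_k^\sigma-Y_k^\rho)\psi_j^\sigma\Omega\|^2\ge\gamma\, d(\sigma)\qquad\text{for all }\rho\not\simeq\sigma .$$

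So the triples $(Y_1^\sigma,Y_2^\sigma,Y_3^\sigma)$ are distinct and form a discrete set in the strong topology. On the unit ball of $\mathcal A(\tilde O)$, this topology is the same in all faithful normal representations. It is separable and metrizable because the vacuum Hilbert space of $\mathcal A$ is separable. Hence the set of sectors is countable. In particular, $\mathcal F_{\mathcal A}$ acts on a separable space and is a net.

### Covariance

The next lemma completes part 1. Deriving covariance from modular theory goes back to Guido and Longo [GL92], under different hypotheses.

**Lemma 2.** *Let $\rho$ be an irreducible DHR endomorphism of a local net $\mathcal A$, with finite statistics. If its class is translation invariant, then $\rho$ is covariant.*

*Proof.* Fix a wedge $W$ and put $N=\mathcal A(W)$. Localize $\rho$ and a conjugate $\bar\rho$ in $W$. Both extend normally to $N$. Write $\rho_L=\alpha_L\rho\alpha_L^{-1}$.

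For an isometry $R\in(\mathrm{id},\bar\rho\rho)$, the map $\varphi=R^*\bar\rho(\cdot)R$ is a faithful normal left inverse of $\rho$ on $N$. By Takesaki's theorem, the modular groups satisfy $\sigma_t^{\omega\varphi}\rho=\rho\,\sigma_t^\omega$. For $L=\Lambda_W(t)$, Connes' cocycle theorem therefore gives a unitary $u\in N$ with $\rho_L=\operatorname{Ad}u\circ\rho$ on $N$.

Put $\tau=\bar\rho\rho_L$, and consider
$$\mathcal X=\{X\in N: Xx=\tau(x)X\text{ for all }x\in N\}.$$
This space contains $\bar\rho(u)R\neq0$. It is finite dimensional, because $N$ is a factor and $\tau|_N$ has a conjugate [LR]. By wedge duality, $\mathcal X$ consists of all bounded operators that intertwine $\mathrm{id}$ and $\tau$ on the local algebras in $W$ and in $W'$.

Let $a\ne0$ be a translation along the edge of $W$. The class of $\tau$ is translation invariant, so some unitary $V$ satisfies $V\tau(x)V^*=\tau(\alpha_ax)$ for all $x$. The map $X\mapsto VXU(a)^*$ preserves $\mathcal X$, so it has an eigenvector $X$. Normalize it so that $\|X\Omega\|=1$.

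Then $X\Omega$ is an eigenvector of $V$, and the state $\langle X\Omega,\tau(\cdot)X\Omega\rangle$ is $\alpha_a$-invariant. For local $x$ and large $n$ we have $\tau(\alpha_{na}x)=\alpha_{na}x$, which tends weakly to $\omega(x)1$. So this state is $\omega$. Thus $\tau$ contains the vacuum representation, and $\rho_L\simeq\rho$ by Frobenius reciprocity.

The wedge boosts generate $\mathcal P$, so $\rho_L\simeq\rho$ for all $L$. By local normality, the pairs $(L,V)$ with $\operatorname{Ad}V\circ\rho=\rho\circ\alpha_L$ form a closed subgroup of $\mathcal P\times\mathcal U(H_{\mathcal A})$. It is a Polish extension of $\mathcal P$ by the circle. By the open mapping theorem it defines a continuous projective representation of $\mathcal P$. This lifts to a unitary representation by the Wigner–Bargmann theorem. ∎

By (F4) and Lemma 2, *an irreducible subrepresentation of finite statistics in a positive-energy DHR representation is covariant.* We use this repeatedly.

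### Completeness

We follow the proof of [CC01, Theorem 3.1], with countability replacing the split property.

Let $\mathcal F=\mathcal F_{\mathcal A}$ act on $H$, with gauge group $G$ and even subspace $H^+$. Let $\bar{\mathcal F}=\mathcal F_{\mathcal F^b}$ act on $\bar H$. By (F2) we have $\mathcal F\subset\bar{\mathcal F}$, and by part 1 the space $\bar H$ is separable.

Let $K$ be the group of internal symmetries of $\bar{\mathcal F}$ whose restriction to $H^+$ lies in $G|_{H^+}$. It is closed in $\mathcal U(\bar H)$, hence Polish. Restriction $K\to G|_{H^+}$ is continuous. By (F2) it is onto, and its kernel is the compact gauge group of $\mathcal F^b$. By the open mapping theorem, $K$ is an extension of one compact group by another. So $K$ is compact.

We have $\bar{\mathcal F}^K=(\mathcal F^b)^G=\mathcal A$. By (F2), $\bar H$ is a sum of covariant sectors $\sigma$ of $\mathcal A$, each with finite multiplicity $d(\sigma)$. The subspace $H$ already contains every such sector with that multiplicity. Hence $\bar H=H$, and twisted duality gives $\bar{\mathcal F}=\mathcal F$. This proves Theorem A. ∎

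## 4. Finite statistics passes to subsystems

The next lemma is a variant of [CDR, Theorem A.6].

**Lemma 3.** *Let $\mathcal C$ be a local net, and let $\pi$ be a locally normal representation of $\mathcal F_{\mathcal C}$. If $\pi|_{\mathcal C}$ contains a covariant sector $\sigma$ of finite statistics, then $\pi$ contains the vacuum representation of $\mathcal F_{\mathcal C}$.*

*Proof.* Take isometries $v\in(\sigma,\pi|_{\mathcal C})$ and $\bar R\in(\mathrm{id},\sigma\bar\sigma)$, and a multiplet $\bar\psi_j$ for $\bar\sigma$. The operators $\pi(\bar\psi_j^*)v\bar R$ lie in $(\mathrm{id},\pi|_{\mathcal C})$. They are not all zero, because $\sum_j\bar\psi_j\bar\psi_j^*=1$. So this space contains an isometry $v_0$.

Let $\psi$ belong to a multiplet for a nontrivial sector $\tau$. Then $v_0^*\pi(\psi^*)v_0\in(\tau,\mathrm{id})=0$. Hence the vector state of $v_0\Omega$ agrees with $\omega$ on $\mathcal C$ and on all elements $\psi^*a$. By (F2) and local normality, it equals $\omega$. ∎

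**Proposition 4.** *Suppose $\mathcal A$ satisfies (FS). Then every local subsystem $\mathcal B\subset\mathcal F=\mathcal F_{\mathcal A}$ acts on $H$ as a direct sum of irreducible representations of finite statistics.*

*Proof.*

**Step 1: an induced representation.** As in [CDR, CC01], we extend an endomorphism of $\mathcal B$ to $\mathcal F$.

By (F1), choose unitaries $w_O:H_{\mathcal B}\to H$ intertwining $\mathcal B(O')$. Fix a wedge $W$ and a double cone $O_0$ with closure in $W$. Put $w=w_{O_0}$.

By duality, an operator on $H_{\mathcal B}$ commuting with $\mathcal B(O')$ is the restriction of a unique element of $\mathcal B(O)$, and likewise for wedges. We identify the two. Then
$$\theta(b)=w^*bw$$
is a DHR endomorphism of $\mathcal B$, localized in $O_0$ and equivalent to the action of $\mathcal B$ on $H$. The operators
$$z_O=w^*w_O,\qquad z(L)=w^*U(L)\,w\,U(L)^*|_{H_{\mathcal B}}$$
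are local unitaries of $\mathcal B$.

For local $f\in\mathcal F$, put $\hat\theta(f)=z_Ofz_O^*$, where $O$ is spacelike to the localization region of $f$. This is independent of $O$ and $w_O$, and defines a locally normal endomorphism of $\mathcal F$ extending $\theta$ [CDR, §2].

Since $z(L)$ is a continuous cocycle, $V(L)=z(L)U(L)$ is a continuous representation of $\mathcal P$ on $H$. Since $z(L)\alpha_L(z_O)$ is an admissible choice of $z_{LO}$, we have $\operatorname{Ad}V(L)\circ\hat\theta=\hat\theta\circ\alpha_L$.

**Step 2: $V$ satisfies the spectrum condition.** The argument is a variant of Wiesbrock's converse to Borchers' theorem [Wi].

For $x\in\mathcal F(W)$, the operator $c(x)=w^*x|_{H_{\mathcal B}}$ commutes with $\mathcal B(W')$, so it belongs to $\mathcal B(W)$. It satisfies $c(x)^*c(x')=E(x^*x')$. For $x,y\in\mathcal F(W)$, put
$$[x|y]=c(x)\,y\Omega\in H .$$
The vectors $c(x)\Omega=w^*x\Omega$ are dense in $H_{\mathcal B}$. So the range projections of the $c(x)$ have supremum $1$ in $\mathcal B(W)$, and the vectors $[x|y]$ are total in $H$.

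If $LW\subset W$, then $z(L)\alpha_L(c(x))=c(\alpha_Lx)$, as one checks on $H_{\mathcal B}$. Therefore
$$V(L)[x|y]=[\alpha_Lx\,|\,\alpha_Ly].\tag{1}$$

Write $V(\Lambda_W(t))=D^{it}$, and let $\sigma_t$ be the modular group of $\mathcal F(W)$. For entire analytic $x$, write $\tilde x=\sigma_{-i/2}(x)$. By (1), the vectors $[x|y]$ with $x,y$ entire span a core for $D^{1/2}$, and $D^{1/2}[x|y]=[\tilde x|\tilde y]$. Using $\omega E=\omega$ and applying the KMS condition twice, we get
$$\begin{aligned}
\langle[\tilde x|\tilde y],[\tilde x'|\tilde y']\rangle
&=\omega\big(\tilde y^*E(\tilde x^*\tilde x')\tilde y'\big)
=\omega\big(E(\tilde x^*\tilde x')\,\sigma_{-i/2}(y'y^*)\big)\\
&=\omega\big(\tilde x^*\tilde x'\,\sigma_{-i/2}(E(y'y^*))\big)
=\omega\big(x'E(y'y^*)x^*\big).
\end{aligned}$$
Consequently,
$$\Big\|D^{1/2}\sum_k[x_k|y_k]\Big\|=\Big\|\sum_k[y_k^*|x_k^*]\Big\|.\tag{2}$$
Bounded strong-\* approximation by entire elements extends (2) to all $x_k,y_k\in\mathcal F(W)$.

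Let $\ell$ be a future-directed null vector with $W+\ell\subset W$, so that $\Lambda_W(t)$ scales $\ell$ by $e^{-2\pi t}$. By (1) and (2), $V(\ell)$ preserves the graph norm of $D^{1/2}$ on a core. Hence
$$V(\ell)\operatorname{Dom}D^{1/2}\subset\operatorname{Dom}D^{1/2}.\tag{3}$$

Write $V(s\ell)=e^{isP}$. Then $D^{it}PD^{-it}=e^{-2\pi t}P$. Suppose $P$ has negative spectrum. By the Stone–von Neumann theorem, there is a reducing subspace $L^2(\mathbb R,dq)$ on which
$$P=-e^q,\qquad (D^{it}f)(q)=f(q-2\pi t).$$
The function $e^{-q^2}$ lies in $\operatorname{Dom}D^{1/2}$. By (3), so does $g(q)=\exp(-ie^q-q^2)$. But then
$$(D^{1/4}g)(q)=g(q+i\pi/2)=\exp\big(e^q-(q+i\pi/2)^2\big),$$
which is not square integrable. Thus $P\ge0$. Lorentz covariance gives the same for every future null direction, which is the spectrum condition.

**Step 3: $\hat\theta$ is a multiple of the vacuum representation.** The restriction $\hat\theta|_{\mathcal A}$ is a DHR representation. Indeed, $\operatorname{Ad}z_O^*\circ\hat\theta$ acts trivially in $O'$, and $\mathcal A$ acts on $H$ as a DHR representation.

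Let $H_0$ be the closed span of the subspaces on which $\hat\theta$ is equivalent to the vacuum representation of $\mathcal F$. It is $V$-invariant. If $H_0^\perp\neq0$, then Step 2 and (FS) give a sector of $\mathcal A$ of finite statistics in $H_0^\perp$. This sector is covariant, so Lemma 3 gives a copy of the vacuum representation of $\mathcal F$ in $H_0^\perp$. That is impossible, so $H_0=H$.

Thus the ranges of the operators in $\mathcal V=\{v: vf=\hat\theta(f)v\text{ for all }f\in\mathcal F\}$ span $H$.

**Step 4: finite statistics.** Let $p\in(\theta,\theta)$ be the complement of the span of all irreducible subrepresentations of finite statistics. Suppose $p\ne0$.

Since $z_O^*pz_O\in\mathcal B(O)$, the projection $p$ commutes with $\hat\theta(\mathcal F)$. So $p\mathcal V$ is a nonzero subspace of $\mathcal V$. It is stable under $\operatorname{Ad}\kappa$, so it contains a homogeneous isometry $v$. Put $\psi=v$ if $v$ is even, and $\psi=v\kappa$ if $v$ is odd.

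Choose $O$ spacelike to $O_0$ and put $u=z_O^*$. The operator $v$ commutes with $\mathcal F(O_0')$, and $uv$ commutes with $\mathcal F(O')$. By twisted duality, $\psi\in\mathcal F(O_0)$ and $u\psi\in\mathcal F(O)$. Also $p\psi=\psi$, and $\psi b=\theta(b)\psi$ for $b\in\mathcal B$. Hence
$$\varphi(b)=E(\psi^*b\psi)$$
is a left inverse of $\theta$.

The statistics operator of $\theta$ is $\varepsilon=u^*\theta(u)$. Graded locality gives
$$\psi^*\varepsilon\psi=(u\psi)^*\psi u=\pm\psi(u\psi)^*u=\pm\psi\psi^*.$$
So $\varphi(\varepsilon)=\pm h$, where $h=E(\psi\psi^*)\in(\theta,\theta)$ is positive and nonzero, and $h\le p$.

We now use the standard DHR estimate. Let $q\in(\theta,\theta)\subset\mathcal B(O_0)$ be a projection. Then $\varphi(q)$ is a scalar, and $u^*q=\theta(q)\,\varepsilon\,\theta(u^*)$. Hence $\varphi(u^*q)=\pm qhu^*$, and the Schwarz inequality yields
$$\varphi(q)\ge\|qh\|^2 .$$

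Choose $\delta>0$ such that $q_0=1_{[\delta,1]}(h)\neq0$. Every nonzero projection $q\le q_0$ in $(\theta,\theta)$ has $\varphi(q)\ge\delta^2$. There can be at most $\delta^{-2}$ mutually orthogonal ones, so some such $q$ is minimal.

Write $q=ss^*$ with $s\in\mathcal B$ an isometry. Then $\rho=s^*\theta(\cdot)s$ is irreducible, with left inverse $\varphi_\rho=\varphi(s\cdot s^*)/\varphi(q)$. Naturality of the statistics operator gives $s\varepsilon_\rho s^*=\theta(s^*)\varepsilon\theta(s)$. Therefore
$$\varphi_\rho(\varepsilon_\rho)=\pm\, s^*hs/\varphi(q)\ne0 .$$
So $\rho$ has finite statistics. This contradicts $q\le p$. ∎

## 5. Tensor splitting

The following is a graded form of the averaging argument of Ge and Kadison [GK].

**Proposition 5.** *Let $\mathcal F_1$ be a subsystem of a net $\mathcal F$, acting on $H$ as a multiple of its vacuum representation. Then $\mathcal F\cong\mathcal F_1\hat\otimes\mathcal F_2$ for some net $\mathcal F_2$, with $\mathcal F_1$ corresponding to $\mathcal F_1\otimes1$.*

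*Proof.* Write $H=H_1\otimes H_2$, with $\mathcal F_1$ acting irreducibly on the first factor. Then
$$\Omega=\Omega_1\otimes\Omega_2,\qquad U=U_1\otimes U_2,\qquad \kappa=\kappa_1\otimes\kappa_2 .$$
Define a normal embedding of $B(H_2)$ by $\iota(y)=1\otimes y_++\kappa_1\otimes y_-$, where $y_\pm$ are the even and odd parts of $y$. Put
$$M_W=\iota^{-1}(\mathcal F(W)),\qquad \mathcal F_2(O)=\iota^{-1}(\mathcal F(O))=\bigcap_{W\supset O}M_W .$$
Fix $W$, and let $N=\mathcal F_1(W)$, acting on $H_1$.

*The inclusion $N^b\subset N$ is irreducible.* By Mautner's lemma, an eigenvector of the boosts of $W$ is invariant under the two null translation groups that they rescale. By the spectrum condition, it is a multiple of the vacuum. The even part of $(N^b)'\cap N$ is the centre of $N^b$. It is fixed by the modular group, so it is trivial. The odd part is then at most one dimensional, and it is modular invariant. A nonzero element of it would give a boost eigenvector orthogonal to the vacuum. So $(N^b)'\cap N=\mathbb C$.

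Apply (F6) successively to finite subsets of $N$ and pass to a subnet. We obtain convex combinations $\Phi_i$ of maps $\operatorname{Ad}u$, with $u\in N^b$ unitary, and a state $\chi$ on $N$, such that $\Phi_i(y)\to\chi(y)1$ weakly for all $y\in N$.

*Slicing.* Let $x\in\mathcal F(W)$. Write
$$x=x^0+(\kappa_1\otimes1)x^1,$$
where $x^0$ commutes and $x^1$ anticommutes with $1\otimes\kappa_2$. For $f\in\mathcal F_1(W')$, the operator $x$ commutes with $f_+\otimes1$ and with $\kappa_1f_-\otimes\kappa_2$. It follows that $x^0$ and $x^1$ commute with $\mathcal F_1^t(W')\otimes1=N'\otimes1$. Thus $x^j\in N\bar\otimes B(H_2)$ for $j=0,1$.

Define $s_j\in B(H_2)$ by $\nu(s_j)=\chi\big((\mathrm{id}\otimes\nu)(x^j)\big)$ for $\nu\in B(H_2)_*$. The operators $(\Phi_i\otimes\mathrm{id})(x)$ lie in $\mathcal F(W)$ and converge weakly to $1\otimes s_0+\kappa_1\otimes s_1$. Taking even and odd parts gives $s_0,s_1\in M_W$.

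Apply this to $(f\otimes1)x(g\otimes1)$, with $f,g\in N$ homogeneous. If $\nu$ vanishes on $M_W$, we obtain
$$\chi\big(f\,(\mathrm{id}\otimes\nu)(x^j)\,g\big)=0\qquad\text{for all }f,g\in N .$$
A type III factor on a separable space is a simple C\*-algebra, so the GNS representation of $\chi$ is faithful. Hence $(\mathrm{id}\otimes\nu)(x^j)=0$. This says that every normal slice $(\mu\otimes\mathrm{id})(x^j)$ lies in $M_W$. So $x^j$ commutes with $1\otimes M_W'$.

*Conclusion.* For $x\in\mathcal F(O)$, these commutation relations hold for every $W\supset O$. The commutation theorem for tensor products gives $x^j\in\mathcal F_1(O)\bar\otimes\mathcal F_2(O)$. Therefore
$$\mathcal F(O)=(\mathcal F_1(O)\otimes1)\vee\iota(\mathcal F_2(O)),$$
which is the graded tensor product. Finally, $\iota(\mathcal F_2)$ is covariant and Haag-dual by its definition, and its vacuum space is $\Omega_1\otimes H_2$. So $\mathcal F_2$ is a net by (F1). ∎

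## 6. Proof of Theorem B

**Part 1.** If $\mathcal B=\mathcal F_1^K\otimes1$, apply (F2) to the compact group generated by $K$ and $\kappa_1$. This proves necessity.

Conversely, suppose $\mathcal B^b$ acts on $H$ as a direct sum of sectors of finite statistics. These sectors are covariant. By (F3) and Theorem A(2),
$$\mathcal F_1:=\mathcal F_{\mathcal B^b}\subset\mathcal F_{\mathcal F^b}=\mathcal F .$$
By Lemma 3, every nonzero subrepresentation of $\mathcal F_1$ on $H$ contains its vacuum representation. So Proposition 5 applies, and
$$\mathcal F=\mathcal F_1\hat\otimes\mathcal F_2,\qquad\mathcal B^b=\mathcal F_1^{K_0}\otimes1,$$
where $K_0$ is the gauge group of $\mathcal B^b$. If $\mathcal B=\mathcal B^b$, we are done.

Otherwise each $\mathcal B(O)$ contains an odd unitary $u_O$. To obtain one, take an odd partial isometry in a smaller double cone, and apply Property B for $\mathcal B^b$ to its initial and final projections.

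The automorphism $\operatorname{Ad}u_O$ of $\mathcal B^b$ is localized and covariant, with transporters $u_{O_1}u_O^*$. Its extension to $\mathcal F^b$ is therefore again $\operatorname{Ad}u_O$. By (F3), this extension is also implemented by a unitary in $\mathcal F_1(O)$. Since $(\mathcal F^b)'\cap\mathcal F(O)=\mathbb C$, the two unitaries are proportional.

So $u_O\in\mathcal F_1(O)$, and it transforms under a character $\zeta$ of $K_0$. Both $u_O^2$ and $u_{O_1}u_O^*$ lie in $\mathcal B^b$. Hence $\zeta^2=1$, and $\zeta$ does not depend on $O$. We conclude that
$$\mathcal B(O)=\mathcal B^b(O)+\mathcal B^b(O)u_O=\mathcal F_1(O)^{\ker\zeta}.$$

**Part 2.** If $\mathcal A$ satisfies (FS), apply Proposition 4 to $\mathcal B^b$.

Suppose instead that $\mathcal B^b$ satisfies (FS). The span of its irreducible subrepresentations of finite statistics in $H$ is $U$-invariant. By (FS), the orthogonal complement of this span is zero. ∎

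## 7. Proof of Corollary C

**Case 1.** Under (A), every DHR representation of $\mathcal F^b$ is a direct sum of sectors of finite statistics, and $\mathcal F=\mathcal F_{\mathcal F^b}$. This is shown in [CC05, §2] without the split property. Apply Theorem B with $\mathcal A=\mathcal F^b$.

**Case 2.** We verify (FS). Let $\pi\ne0$ be a positive-energy DHR representation of $\mathcal A$. By (F5), it is a direct integral $\int^\oplus\pi_\lambda\,d\lambda$ of irreducible DHR representations.

The translation group given by (F4) is decomposable. So it disintegrates into continuous representations $V_\lambda$ satisfying the spectrum condition. Outside one null set,
$$V_\lambda(a)\pi_\lambda(x)V_\lambda(a)^*=\pi_\lambda(\alpha_ax)$$
holds for all rational $a$, and for all $x$ in countable σ-weakly dense subsets of an exhausting sequence of local algebras. By local normality and continuity, it holds for all $a$ and $x$.

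Thus almost every $\pi_\lambda$ has positive energy, and hence finite statistics by hypothesis. By Theorem A(1), these representations fall into countably many classes. One class $\sigma$ therefore occurs on a set of positive measure. The integral over that set is a multiple of $\sigma$ [Di, 8.1.7]. This proves (FS).

**Case 3.** Let $\mathcal F=\bigotimes_n\mathcal F_n$, taken with respect to the vacua, where each $\mathcal F_n$ has energy spectrum in $\{0\}\cup[m,\infty)$ with $m>0$. Commutants and modular objects factorize, so $\mathcal F$ is a local net.

Let $\pi\neq0$ be a positive-energy DHR representation of $\mathcal F$, with translations $V$ and Hamiltonian $P^0$. Its restriction to each $\mathcal F_k$ is DHR, hence a multiple of the vacuum by (A). So for every $n$,
$$H_\pi=H_1\otimes\dots\otimes H_n\otimes\mathcal K_n,\qquad V=U_1\otimes\dots\otimes U_n\otimes V_n .$$
Here $V_n$ has positive energy, since it is the restriction of $V$ to $\Omega_1\otimes\dots\otimes\Omega_n\otimes\mathcal K_n$.

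Let $p_k$ be the projection onto $\Omega_k$ in the $k$th factor. Then
$$m\sum_{k\le n}(1-p_k)\le P^0 .$$
For a unit vector $\xi$ of finite energy, this gives $\sum_k\|(1-p_k)\xi\|^2<\infty$. So $\prod_{k>n}p_k\ne0$ for large $n$. This projection acts on $\mathcal K_n$; take a unit vector $\eta$ in its range.

The vector $\Omega_1\otimes\dots\otimes\Omega_n\otimes\eta$ is fixed by every $p_k$. By local normality, it induces the vacuum state of $\mathcal F$. Thus every nonzero positive-energy DHR representation contains the vacuum representation. So $\mathcal F$ satisfies (FS) and is its own field net, and Theorem B applies. Free scalar fields satisfy (A); see [CC01, §4.1]. ∎

If infinitely many of the $\mathcal F_n$ are copies of one nontrivial net, their permutations lie in no compact group of internal symmetries. Such an $\mathcal F$ is not split [DL], so the theorems of [CC01, CC05] do not apply to it.

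The proof of case 3 also settles part of a conjecture in [DP, §1], that infinite tensor products of free theories have no nontrivial sectors. It covers positive-energy sectors of scalar fields with a common mass gap.
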